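# A short proof of the structure theorem for one-dimensional o-minimal distributive lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kocsis classified the one-dimensional bounded distributive lattices definable in an o-minimal expansion of a real closed field. He deduced that each embeds definably in a definable Heyting algebra. We derive both theorems from one observation: when such a lattice is represented as a lattice of sets, deleting finitely many points of the ground set turns it into a linear sum of finite lattices. The argument works in every o-minimal structure and gives a Heyting algebra of dimension one.

## 1. Results

Let $R$ be an o-minimal structure, densely ordered and without endpoints. "Definable" allows parameters. Throughout, $H\subseteq R^k$ is a definable bounded distributive lattice with $\dim H=1$.

We use the definitions of Kocsis [K]. The *principal chain* of $H$, and the *fibre* over $c\in C$, are
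$$C=\{c\in H:[x,c]\text{ is infinite for all }x<c\},\qquad H_c=\{x\ge c:[c,x]\text{ is finite}\}.$$
Lemma 3 shows that $C$ is a definable chain, and that the fibres are finite sublattices of bounded size which partition $H$.

List $H_c$ as $f_1(c),f_2(c),\dots$ in the lexicographic order of $R^k$. For $c\le d$ in $C$, the *fibre type* $t_c$ and the *gluing type* $\ell_{c,d}$ are the finite tables defined by
$$f_p(c)\vee f_q(c)=f_{t_c(p,q)}(c),\qquad f_p(c)\vee d=f_{\ell_{c,d}(p)}(d).$$
Together with $C$ they determine $H$, because $x\vee y=(x\vee d)\vee y$ for $x\in H_c$ and $y\in H_d$.

An *order cell* is a singleton of $C$, or a nonempty definable convex subset of $C$ with no least or greatest element. The latter sets are open intervals with endpoints in the definable completion of $C$, as in [K].

**Theorem A (classification).** *There are a partition of $C$ into order cells $M_1<\dots<M_n$, fibre types $t_i$, and gluing types $l_{ij}$ for $i\le j$, such that:*

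1. *$t_c=t_i$ for all $c\in M_i$;*
2. *$\ell_{c,d}=l_{ij}$ whenever $c\in M_i$, $d\in M_j$ and $c<d$;*
3. *$l_{jm}\circ l_{ij}=l_{im}$ for $i\le j\le m$. In particular, each $l_{ii}$ is idempotent.*

**Theorem B (Heyting embedding).** *$H$ embeds definably, as a bounded lattice, in a definable Heyting algebra of dimension one.*

Section 6 also gives the classification in its "cohesive tower" form, with the converse.

### Previous work

For $R$ expanding a real closed field, Theorem A is the main theorem of [K] (Theorem 2.40). Under the same hypothesis, Theorem B without the dimension bound is [K, Theorem 3.26]. I know of no other proofs.

The proof of Theorem A in [K] uses Ramakrishnan's embedding theorem for definable linear orders [R]. It then makes three successive decompositions of $C$, analysing the local behaviour and idempotence of gluing types, and finally compares different cells.

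The proof of Theorem B in [K] builds on Theorem A. It also needs an extension generated by join-irreducibles, a chain decomposition, and a definable coding of down-sets.

### What is new

The difficulty in Theorem A is that $\ell_{c,d}$ depends on two variables. The new ingredient is Lemma 4: a single finite set $W$ accounts for every failure of $x\le y$ with $x$ in a lower fibre than $y$. Consequently $\ell_{c,d}$ depends only on the colours of $c$ and $d$ in a finite colouring of $C$, and one decomposition suffices.

Theorem B follows directly from the same lemma, without Theorem A or the three constructions above. The removal of the field hypothesis and the dimension bound in Theorem B are by-products.

The principal chain, and the dimension argument showing that it is a chain, are Kocsis's ideas. No result of [K] or [R] is assumed.

### Standard facts used

From [D, Chapters 1, 3 and 4] we use cell decomposition, the existence of suprema of definable subsets of $R$, the definable connectedness of intervals, and the following facts.

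- The finite members of a definable family have bounded size (*uniform finiteness*).
- A nonempty definable set has dimension $0$ exactly when it is finite. Dimension is additive on products. If $X\to Y$ is definable and finite-to-one, then $\dim X\le\dim Y$.
- A definable set of dimension at most $1$ is a finite disjoint union of points and *curves*, meaning definable injective images of open intervals of $R$.

From lattice theory we use the Birkhoff–Stone representation by prime filters [DP, Chapter 10]. Every bounded distributive lattice is isomorphic to a family of subsets of a set $\Omega$, with operations $\cap,\cup$ and bounds $\emptyset,\Omega$, which separates the points of $\Omega$.

## 2. Two lemmas on o-minimal structures

Both lemmas are essentially known, and we give direct proofs. The first is due to Pillay [P].

**Lemma 1.** *A definable equivalence relation on a set $X$ of dimension at most $1$ has only finitely many infinite classes.*

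*Proof.* Decompose $X$ into points and curves. Each infinite class meets some curve in an infinite set, so we may assume $X\subseteq R$.

The union $U$ of the interiors of the classes is definable and open, so it is a finite union of open intervals. By definable connectedness, each of these intervals lies in one class. Every infinite class contains an interval and therefore meets $U$. ∎

For fields, the second lemma corresponds to [K, 1.9–1.10]. Its first step is a folklore result attributed to Steinhorn in [R, §3]. A retraction like the one in its second step appears in [R, §4].

An *arc* in a definable linear order is a convex subset that is the image of an open interval of $R$ under a definable strictly monotone map.

**Lemma 2.** *Let $L$ be a definable dense linear order of dimension at most $1$. Every definable $X\subseteq L$ is a finite disjoint union of points and arcs.*

*Proof.* We may assume that $X=\gamma(I)$, with $I$ an open interval and $\gamma$ definable and injective. We are free to cut $I$ at finitely many points.

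*Step 1: making $\gamma$ monotone.* Take a cell decomposition of $I^2$ compatible with the diagonal and with $\{(s,t):\gamma(s)<\gamma(t)\}$. After cutting $I$, a single cell lies immediately above the diagonal over $I$. Its upper boundary is continuous or $+\infty$. So every point of $I$ has a neighbourhood in which all pairs $s<t$ belong to this cell.

Reversing the order of $L$ if necessary, $\gamma$ is therefore strictly increasing near every point of $I$. For $s\in I$, the supremum of those $t$ for which $\gamma$ is strictly increasing on $[s,t]$ then cannot lie in $I$. Hence $\gamma$ is strictly increasing on $I$.

*Step 2: making the image convex.* On the convex hull of $\gamma(I)$, define
$$g(c)=\sup\{s\in I:\gamma(s)\le c\}\in I.$$
The map $g$ is definable and order-preserving, and $g(\gamma(s))=s$. Each set $g^{-1}(s)$ is convex, so by density it is either $\{\gamma(s)\}$ or infinite. By Lemma 1, it is infinite for only finitely many $s$. Cut $I$ at these points. For each remaining interval $J$, the set $\gamma(J)=g^{-1}(J)$ is convex. ∎

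## 3. The finite exceptional set

From now on, regard the elements of $H$ as subsets of $\Omega$ by the Birkhoff–Stone representation. We do not need $\Omega$ to be definable, because of the following observation.

> **(∗)** Any equation between Boolean combinations of $x_1,\dots,x_m\in H$ is a definable condition on $x_1,\dots,x_m$.

Indeed, such an equation says that certain sets $\bigcap_{i\in S}x_i\setminus\bigcup_{i\notin S}x_i$ are empty. It is thus a finite conjunction of lattice inequalities $\bigwedge_{i\in S}x_i\le\bigvee_{i\notin S}x_i$.

Write $x\sim y$ if the sets $x$ and $y$ have finite symmetric difference. This equivalence relation respects $\cap$ and $\cup$, so its classes are sublattices.

**Lemma 3.** *The relation $\sim$ is definable. Its classes have bounded finite size and are exactly the fibres $H_c$. The set $C$ is a definable dense chain.*

*Proof.* Let $x\subseteq y$ in $H$. An element of $[x,y]$ is determined by which points of $y\setminus x$ it contains. Conversely, a point of $y\setminus x$ is determined by which elements of $[x,y]$ contain it: if $z\in H$ separates two such points, so does $(z\cup x)\cap y$. Hence $[x,y]$ is finite if and only if $x\sim y$.

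By uniform finiteness, all finite intervals of $H$ have at most $N$ elements, for some $N$. Thus $x\sim y$ is the definable condition $|[x\cap y,x\cup y]|\le N$.

Any finitely many members of a class lie in the finite interval between their meet and their join. So each class has at most $N$ elements and, being a sublattice, has a least element. By the first paragraph, $C$ is the set of these least elements, and $H_c$ is the class of $c$. In particular, $C$ is definable.

Suppose $c,d\in C$ are incomparable. Then $[c\cap d,c]$ and $[c\cap d,d]$ are infinite. The definable map $(u,v)\mapsto u\cup v$ from their product to $H$ is injective, since intersecting with $c$ and $d$ recovers $u$ and $v$. This contradicts $\dim H=1$, so $C$ is a chain.

Finally, let $c<d$ in $C$. The infinite interval $[c,d]$ meets infinitely many fibres $H_e$. If $x\in[c,d]\cap H_e$, then $c\cap e\sim c\cap x=c$. As $c$ is least in its class, $c\subseteq e\subseteq x\subseteq d$. Hence $C\cap[c,d]$ is infinite. ∎

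In particular, if $x\in H_c$ and $c\le d$ in $C$, then $x\cup d\sim c\cup d=d$. So the gluing types are well defined.

**Lemma 4 (key lemma).** *There is a finite set $W\subseteq\Omega$, which is a Boolean combination of elements of $H$, such that*
$$x\setminus y\subseteq W\qquad\text{whenever }x\in H_c,\ y\in H_d\text{ and }c<d.$$

*Proof.* The definable set $P=\{(a,b)\in H^2:a\sim b\}$ projects finite-to-one to $H$, so $\dim P\le1$. By (∗), the equivalence relation $a\setminus b=a'\setminus b'$ on $P$ is definable. By Lemma 1, only finitely many sets occur as $a\setminus b$ for infinitely many pairs $(a,b)\in P$. Each of these sets is finite. Let $W$ be their union.

Now let $x\in H_c$ and $y\in H_d$ with $c<d$. For each of the infinitely many $e\in C\cap[c,d]$, put
$$a=x\cup e,\qquad b=a\cap y.$$
Since $c\subseteq e\subseteq y$, we have
$$a\sim c\cup e=e,\qquad b\sim e\cap y=e,\qquad a\setminus b=x\setminus y.$$
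Different choices of $e$ give pairs in different fibres. So $x\setminus y$ occurs for infinitely many pairs in $P$, and is contained in $W$. ∎

By (∗), the relations $x\cap W=y\cap W$ and $x\setminus W\subseteq y\setminus W$ on $H$ are definable. In particular, the map $x\mapsto x\cap W$ takes finitely many values, each on a definable set.

For example, $W$ is a single point when $H$ is $[0,1]\times\{0,1\}$ with the product order. It is empty for the lexicographic order.

## 4. Proof of Theorem A

Give $c\in C$ the colour
$$\bigl(t_c;\ f_1(c)\cap W,\ f_2(c)\cap W,\ \dots\bigr).$$
There are finitely many colours. Each colour class is definable, since the partial functions $f_p$ are definable.

Apply Lemma 2 to each colour class. This partitions $C$ into finitely many points and arcs, each of one colour. They are order cells and, being disjoint and convex, can be numbered $M_1<\dots<M_n$. This gives (1).

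For $c<d$, Lemma 4 gives
$$f_p(c)\subseteq f_q(d)\iff f_p(c)\cap W\subseteq f_q(d)\cap W.$$
Thus the colours of $c$ and $d$ determine the indices of the elements of $H_d$ that contain $f_p(c)$. The least such element is $f_p(c)\cup d$, and $t_d$ determines which one is least. So $\ell_{c,d}$ depends only on the two colours.

Let $l_{ij}$ be the common value of $\ell_{c,d}$ for $c\in M_i$, $d\in M_j$ and $c<d$. This gives (2). If $M_i=\{c\}$ is a singleton, put $l_{ii}=\ell_{c,c}=\mathrm{id}$.

For (3), choose $c\le d\le e$ in $M_i,M_j,M_m$ respectively, with two of them equal only when they lie in the same singleton cell. The identity $(x\cup d)\cup e=x\cup e$ for $x\in H_c$ says that $l_{jm}\circ l_{ij}=l_{im}$. ∎

## 5. Proof of Theorem B

Let $D=\{x\setminus W:x\in H\}$, a bounded lattice of subsets of $\Omega\setminus W$. The map
$$H\longrightarrow\mathcal P(W)\times D,\qquad x\longmapsto(x\cap W,\ x\setminus W)$$
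is an embedding of bounded lattices.

Each element of $D$ has finitely many preimages in $H$. Represent it by the lexicographically first one, and represent $\mathcal P(W)$ by a finite subset of $R$. By the remark after Lemma 4, the product and the embedding are then definable. The product has dimension one.

The finite Boolean algebra $\mathcal P(W)$ is a Heyting algebra. It remains to show that $D$ is one, since implication is then definable from the order.

The *blocks* $D_c=\{x\setminus W:x\in H_c\}$ are finite sublattices of $D$. They are pairwise disjoint because $W$ is finite. By Lemma 4, if $c<d$ then every element of $D_c$ lies strictly below every element of $D_d$. In other words, $D$ is the linear sum of its blocks.

Given $u\in D$ and $v\in D_c$, we need a greatest solution $z\in D$ of $u\cap z\subseteq v$. If $u\subseteq v$, take the top of $D$. Otherwise $u$ lies in $D_c$ or a higher block, and we argue as follows.

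- No $z$ in a block above $D_c$ is a solution, because $u\cap z$ either equals $u$ or lies in a block above $D_c$.
- Every $z$ in a block below $D_c$ lies below the solution $v$.

Hence the union of the finitely many solutions in $D_c$ is the greatest solution. ∎

## 6. The classification in terms of towers

Theorems A and B are now proved. This section translates Theorem A into the form of [K, Corollary 2.41] and proves the converse, [K, Lemma 2.11]. Assume here that $R$ expands a real closed field.

A *cohesive blueprint* consists of:

- a definable set $M\subseteq R$ with a minimum and a maximum, partitioned into points and intervals $M_1<\dots<M_n$;
- finite distributive lattices $L_1,\dots,L_n$;
- maps $l_{ij}:L_i\to L_j$ for $i\le j$, preserving $\wedge,\vee,\bot$ and satisfying $l_{jm}l_{ij}=l_{im}$.

In addition, each $l=l_{ij}$ and its right adjoint $r(q)=\bigvee\{p:l(p)\le q\}$ must satisfy the *cohesion identities*
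$$rl(p)=p\vee r(\bot),\qquad lr(q)=q\wedge l(\top).$$

For $c\in M_i$, write $L_c=L_i$ and $\ell_{c,c}=\mathrm{id}$. If also $d\in M_j$ and $c<d$, write $\ell_{c,d}=l_{ij}$. Let $\rho_{d,c}$ be the right adjoint of $\ell_{c,d}$. The *cohesive tower* is $T=\{(c,p):c\in M,\ p\in L_c\}$, with commutative operations given for $c\le d$ by
$$(c,p)\vee(d,q)=(d,\ \ell_{c,d}p\vee q),\qquad(c,p)\wedge(d,q)=(c,\ p\wedge\rho_{d,c}q).$$

**Corollary C.** *Up to definable isomorphism, the one-dimensional definable bounded distributive lattices are exactly the cohesive towers with $M$ infinite.*

*Proof.* Start with $H$. The cells constructed in Section 4 are points and arcs. Using the field operations, map $M_i$ by a definable increasing bijection onto $\{2i\}$ or $(2i,2i+1)$. This identifies $C$ with an infinite definable set $M\subseteq R$. Its minimum and maximum index the fibres containing $\bot$ and $\top$.

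Let $L_i$ be the lattice with join table $t_i$, and take the maps $l_{ij}$ of Theorem A. For $c\le d$ in $C$, let $c^+$ be the top of $H_c$. The gluing map $\ell(x)=x\vee d$ from $H_c$ to $H_d$ preserves meets, joins and the bottom element. Its right adjoint is $\rho(y)=y\wedge c^+$. For $x\in H_c$ and $y\in H_d$, distributivity gives
$$\rho\ell(x)=x\vee\rho(d),\qquad\ell\rho(y)=y\wedge\ell(c^+),$$
which are the cohesion identities. Also $x\vee y=\ell(x)\vee y$ and $x\wedge y=x\wedge\rho(y)$. Hence $f_p(c)\mapsto(c,p)$ is a definable isomorphism onto the tower.

Conversely, a tower $T$ with $M$ infinite is definable and has dimension one. Being right adjoints, the maps $\rho$ compose and preserve $\wedge$ and $\top$. They also preserve $\vee$: cohesion gives $\ell(\rho q\vee\rho q')=\ell\rho(q\vee q')$, and applying $\rho$ gives $\rho q\vee\rho q'=\rho(q\vee q')$. The hypotheses are therefore symmetric under reversing all orders and exchanging $\ell$ with $\rho$.

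For $e\in M$, define $\theta_e:T\to L_e$ by
$$\theta_e(c,p)=\begin{cases}\ell_{c,e}\,p&\text{if }c\le e,\\ \rho_{c,e}\,p&\text{if }c\ge e.\end{cases}$$
We check that $\theta_e$ preserves the join and meet of $(c,p)$ and $(d,q)$, where $c\le d$.

- If $e\ge d$, preservation of the join is immediate. For the meet, apply $\ell_{d,e}$ to $\ell_{c,d}(p\wedge\rho_{d,c}q)=\ell_{c,d}p\wedge q$, which holds by cohesion.
- If $c\le e\le d$, then $\ell_{c,d}=\ell_{e,d}\ell_{c,e}$ and cohesion give $\rho_{d,e}(\ell_{c,d}p\vee q)=\ell_{c,e}p\vee\rho_{d,e}q$. So the join is preserved.

The remaining cases follow by symmetry. The projection to $M$ and the maps $\theta_e$ together embed $T$ in $M\times\prod_{e\in M}L_e$. Thus $T$ is a distributive lattice, with bounds $(\min M,\bot)$ and $(\max M,\top)$. ∎
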